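\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{{\mathbb R}^n}}
\newcommand{\Sph}{{{\mathbb S}^{n-1}}}
\newcommand{\Bn}{{\overline{\mathbb B}{}^n}}
\DeclareMathOperator{\Capa}{Cap}

\title[Osculating balls and capacity]{Osculating balls and P\'olya and Szeg\H{o}'s inequality for logarithmic vs Newtonian capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 31B15; Secondary 31A15}
\keywords{Newtonian capacity, logarithmic capacity, Kelvin transform}

\begin{document}

\begin{abstract}
P\'olya and Szeg\H{o} asked whether, for fixed logarithmic capacity, a planar set has the greatest electrostatic capacity when it is a disk. Clark and Laugesen derived this statement, and its analogue in every dimension, from a conjecture about harmonic functions in a strip. Two unconditional proofs have since appeared.

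This note gives a shorter unconditional proof. At each point outside the set, we compare the equilibrium potential with the potential of the ball that matches it to first order. The ball's potential has the smaller Laplacian. This comparison rests on a sign argument and scaling, and it replaces the special function calculations in the proof of Su, Sun and Xiong.
\end{abstract}

\maketitle

\section{\bf Introduction}

In 1945, P\'olya and Szeg\H{o} \cite[Conjecture (1.3)]{PS45} proposed the bound
\begin{equation}\label{eq:PS}
\Capa_1(K)\le\frac{2}{\pi}\Capa_0(K), \qquad K\subset\R^2 \text{ compact},
\end{equation}
for the electrostatic capacity of a flat conductor in terms of its logarithmic capacity. Disks give equality. For $K\subset\Rn$, the corresponding question is whether balls maximize $\Capa_{n-1}(K)/\Capa_{n-2}(K)$. The numerator is the Newtonian capacity of $K$ in $\R^{n+1}$, and the denominator is its Newtonian or logarithmic capacity in $\Rn$. The answer is yes, and our purpose is to prove it as simply as we can.

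\subsection*{History of the problem}
Inequality \eqref{eq:PS} with constant $1$ dates from 1931 \cite{PS31}. Clark and Laugesen formulated the $n$-dimensional problem as \cite[Conjecture 1.1]{CL26}. Their main theorem \cite[Theorem 1.3]{CL26} is the implication
\begin{equation}\label{eq:implication}
\text{transverse energy conjecture}\quad\Longrightarrow\quad\text{balls maximize } \frac{\Capa_{n-1}}{\Capa_{n-2}} .
\end{equation}
The hypothesis \cite[Conjecture 1.2]{CL26} concerns sets in the middle plane of the strip $\Rn\times(-1,1)$, with Neumann conditions on the walls. It asserts that among sets of given energy, the ball minimizes $\int(\partial U/\partial z)^2$, where $U$ is the equilibrium potential and $z$ is the transverse variable.

Su, Sun and Xiong \cite{SSX26} and Deng \cite{D26} then proved the conclusion of \eqref{eq:implication} outright. Both papers treat other Riesz exponents too, and the first determines the cases of equality.

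\subsection*{Main result}
Write $\Bn$ for the closed unit ball of $\Rn$.

\begin{theorem}[Ball maximizes the capacity ratio]\label{th:main}
If $n\ge2$ and $K\subset\Rn$ is compact, then
\[
\Capa_{n-1}(K)\le\Capa_{n-1}(\Bn)\,\Capa_{n-2}(K).
\]
Hence closed balls maximize $\Capa_{n-1}/\Capa_{n-2}$ among compact subsets of $\Rn$ with positive $(n-2)$-capacity.
\end{theorem}

The second sentence follows from the first because $\Capa_{n-2}(\Bn)=1$. In particular, \eqref{eq:implication} holds for every $n\ge2$. Its hypothesis is neither used nor proved here.

\subsubsection*{Strategy of the proof}
Outside a ball, the potentials belonging to the two capacities are both radial, so some increasing function $H$ converts the first into the second. Let $u$ be the $(n-1)$-equilibrium potential of $K$.
\begin{itemize}
\item At a noncritical point outside $K$, there is a ball whose potential has the same value and gradient as $u$. We call it the \emph{osculating ball}.
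\item The Laplacian of $u$ at that point is at least the Laplacian of the ball's potential. Thus $H(u)$ is subharmonic off $K$.
\item The maximum principle turns the behavior of $H(u)$ at infinity into a lower bound on $\Capa_{n-2}(K)$.
\end{itemize}

\subsection*{Outline of the paper}
Section~\ref{sec:capacities} contains definitions and classical facts. Section~\ref{sec:moment} proves a moment inequality, which yields the comparison of Laplacians in Section~\ref{sec:osculating}. The theorem is proved in Section~\ref{sec:proof}.

\subsection*{Related proofs and literature}
The closest work is \cite{SSX26}, and our argument is a simplification of theirs. Three ideas used below appear in their Lemmas 3.1 and 3.2: composing $u$ with a function such as $H$, using inversion to turn derivatives of $u$ into moments, and testing against a mixture of equilibrium measures of concentric balls. They obtain a sharp inequality among three moments, whose coefficient is calculated from the incomplete beta function and its inverse. They then check that this coefficient matches a differential identity for their composing function.

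The new step here is to subtract the measure of the osculating ball before inverting. The difference has zero mass and zero first moment, so only the \emph{sign} of its second moment matters, and scaling supplies that sign. No sharp coefficient is calculated, and no formula or differential equation for $H$ is needed. We also finish with finitely many point charges in place of the $(n-2)$-equilibrium measure, which avoids exceptional sets and the generalized minimum principle.

Deng \cite{D26} works in the opposite direction. He extends the $(n-2)$-potential of a smooth set to $\R^{n+1}$, derives an elliptic equation and a gradient estimate for the extension, and solves an ordinary differential equation to build a supersolution. The Dirichlet principle, smooth approximation and the formula for the capacity of a ball complete his proof. None of those steps occurs below.

Lemma~\ref{le:moment} is a signed-measure relative of the moment theorem in \cite{CL24}. Lemma~\ref{le:charges} is the classical Fekete point argument. The integration along chords in Section~\ref{sec:moment} is also classical, being familiar from contact mechanics \cite[Chapter 3]{J85}.

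\section{\bf Energy and capacity: definitions and classical facts}\label{sec:capacities}

Fix $n\ge2$, and let
\[
k(r)=\begin{cases} r^{2-n}, & n\ge3,\\ \log(1/r), & n=2,\end{cases}
\]
with $k(0)=+\infty$. Then $k$ is decreasing and $k(|x|)$ is harmonic on $\Rn\setminus\{0\}$. The energies of a nonempty compact set $K\subset\Rn$ are
\[
V_{n-1}(K)=\min_\mu\iint|x-y|^{1-n}\,d\mu\,d\mu,\qquad
V_{n-2}(K)=\min_\mu\iint k(|x-y|)\,d\mu\,d\mu,
\]
where $\mu$ ranges over probability measures on $K$. The capacities are defined by
\[
\Capa_{n-1}(K)^{1-n}=V_{n-1}(K),\qquad k\big(\!\Capa_{n-2}(K)\big)=V_{n-2}(K),
\]
and the empty set has capacity zero. Both capacities are translation invariant and scale linearly. The \emph{potential} of a measure or signed measure $\mu$ will always mean
\[
U^\mu(x)=\int|x-y|^{1-n}\,d\mu(y),\qquad x\in\Rn .
\]

We quote two textbook theorems.

\subsubsection*{Frostman's theorem}
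If $\Capa_{n-1}(K)>0$, then $K$ carries a positive measure $\mu$ with
\begin{equation}\label{eq:frostman}
\mu(K)=\Capa_{n-1}(K)^{n-1}\qquad\text{and}\qquad U^\mu\le1\ \text{ on }\Rn .
\end{equation}
This $\mu$ is the Newtonian equilibrium measure of $K$ in $\R^{n+1}$, divided by its energy. See \cite[Theorem 1.10 and Chapter II]{L72}.

\subsubsection*{The transfinite diameter theorem}
If $K$ is compact and infinite, then
\begin{equation}\label{eq:fekete}
\lim_{N\to\infty}\ \min_{x_0,\dots,x_N\in K}\ \frac{1}{N(N+1)}\sum_{i\ne j}k(|x_i-x_j|)=V_{n-2}(K).
\end{equation}
See \cite[Section 4.2]{BHS19}. We use it in the following form.

\begin{lemma}[Point charges]\label{le:charges}
If $K$ is compact and infinite and $c>\Capa_{n-2}(K)$, then there are points $x_1,\dots,x_N\in K$ such that
\[
P(x)=\frac1N\sum_{j=1}^N k\big(|x-x_j|/c\big)
\]
is greater than $k(1)$ for all $x\in K$.
\end{lemma}

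\begin{proof}
Rescale so that $c=1$. Then $V_{n-2}(K)>k(1)$, so for some $N$ the minimum in \eqref{eq:fekete} exceeds $k(1)$. Take a minimizing configuration. At least one of its points, say $x_0$, has average interaction greater than $k(1)$ with the others. That is, $P(x_0)>k(1)$. Moving $x_0$ within $K$ cannot decrease the sum in \eqref{eq:fekete}, and so $P\ge P(x_0)$ on $K$.
\end{proof}

\section{\bf Potentials of balls, and a moment inequality}\label{sec:moment}

For the closed ball $B$ with center $b$ and radius $r$, let $\beta_B$ be the measure on $B$ with density
\[
\varphi(y)=\frac{2}{\pi|\Sph|}\,\frac{1}{\sqrt{r^2-|y-b|^2}} .
\]
In polar coordinates about $x$ the Jacobian cancels the kernel, leaving
\[
U^{\beta_B}(x)=\frac12\int_\Sph\int_\R\varphi(x+t\theta)\,dt\,d\theta .
\]
Since $\int_{-\ell}^\ell(\ell^2-t^2)^{-1/2}\,dt=\pi$ for every $\ell>0$, the inner integral equals $2/|\Sph|$ whenever the line meets the interior of $B$. Thus $U^{\beta_B}(x)$ is the proportion of lines through $x$ that meet the interior of $B$. Consequently
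\begin{equation}\label{eq:ball}
U^{\beta_B}(x)=v\big(|x-b|/r\big),
\end{equation}
where $v=1$ on $[0,1]$, and for $s>1$ the number $v(s)$ is the proportion of the sphere lying in a double cone of half-angle $\arcsin(1/s)$. In particular, $v$ maps $(1,\infty)$ smoothly onto $(0,1)$, with $v'<0$.

Let $\kappa$ be the total mass of $\beta_{\Bn}$. Then
\begin{equation}\label{eq:kappa}
v(s)\sim\kappa s^{1-n}\quad\text{as }s\to\infty,\qquad\text{and}\qquad\kappa\le\Capa_{n-1}(\Bn)^{n-1}.
\end{equation}
The first fact follows from the definition of the potential. The second holds because the probability measure $\beta_{\Bn}/\kappa$ has energy $1/\kappa$.

\begin{lemma}[Sign of the second moment]\label{le:moment}
Let $\tau$ be a finite signed measure with compact support and $\tau(\Rn)=0$, and let $D$ be a closed ball with center $d$. If $\tau\ge0$ outside $D$ and $U^\tau\le0$ almost everywhere on $D$, then
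\[
\int|w-d|^2\,d\tau(w)\ge0 .
\]
\end{lemma}

\begin{proof}
Take $d=0$, and let $D_s$ be the closed ball of radius $s$ about the origin. We claim that
\begin{equation}\label{eq:sign}
\int\big(1-v(|w|/s)\big)\,d\tau(w)\ge0,\qquad s>0 .
\end{equation}
If $D_s\supset D$, the integrand is nonnegative and vanishes on $D$, so \eqref{eq:sign} holds. If $D_s\subset D$, then by $\tau(\Rn)=0$ and \eqref{eq:ball}, the integral equals
\[
-\int U^{\beta_{D_s}}\,d\tau=-\int U^\tau\,d\beta_{D_s}\ge0 .
\]
Fubini's theorem applies here because $U^{\beta_{D_s}}$ is bounded.

Now multiply \eqref{eq:sign} by $s$ and integrate over $s>0$. By scaling,
\[
\int_0^\infty\big(1-v(|w|/s)\big)\,s\,ds=|w|^2\int_0^1\big(1-v(1/s)\big)\,s\,ds ,
\]
and the last integral is a finite positive constant. The lemma follows.
\end{proof}

\section{\bf Comparison with the osculating ball}\label{sec:osculating}

\begin{proposition}[Osculating ball has smaller Laplacian]\label{pr:osculating}
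Let $\mu$ be a finite positive measure on a compact set $K$, with $U^\mu\le1$ on $\Rn$. Let $B$ be a closed ball and $x\notin K\cup B$. If $U^\mu$ and $U^{\beta_B}$ have the same value and the same gradient at $x$, then
\[
\Delta U^\mu(x)\ge\Delta U^{\beta_B}(x).
\]
\end{proposition}

\begin{proof}
Take $x=0$ and put $\sigma=\mu-\beta_B$. Then $\sigma\ge0$ outside $B$, and $U^\sigma=U^\mu-1\le0$ on $B$.

Write $y^*=y/|y|^2$, and let $\tau$ be the image of $|y|^{1-n}\,d\sigma(y)$ under $y\mapsto y^*$. It has compact support, since $0\notin K\cup B$. The identity $|y^*-w|\,|y|=|y-w^*|\,|w|$ gives
\[
U^\tau(w)=|w|^{1-n}\,U^\sigma(w^*),\qquad w\neq0 .
\]
The image $D$ of $B$ under the inversion is again a closed ball, say with center $d$. We have shown that $\tau\ge0$ outside $D$ and $U^\tau\le0$ on $D$.

Differentiating the kernel gives
\begin{equation}\label{eq:kernel}
\nabla_{\!x}|x-y|^{1-n}=(n-1)\frac{y-x}{|x-y|^{n+1}},\qquad
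\Delta_x|x-y|^{1-n}=\frac{n-1}{|x-y|^{n+1}} ,
\end{equation}
and therefore
\[
U^\sigma(0)=\int d\tau,\qquad
\nabla U^\sigma(0)=(n-1)\int w\,d\tau,\qquad
\Delta U^\sigma(0)=(n-1)\int|w|^2\,d\tau .
\]
The first two quantities vanish by hypothesis. Hence $\int|w|^2\,d\tau=\int|w-d|^2\,d\tau$, which is nonnegative by Lemma~\ref{le:moment}. Thus $\Delta U^\sigma(0)\ge0$.
\end{proof}

\section{\bf Proof of the main result: Theorem~\ref{th:main}}\label{sec:proof}

We may assume $\Capa_{n-1}(K)>0$, so that $K$ is infinite. Take $\mu$ as in \eqref{eq:frostman} and write $u=U^\mu$. Off $K$, the function $u$ is smooth and positive, and $\Delta u>0$ by \eqref{eq:kernel}. It has no local maximum there, and so $0<u<1$ on $\Rn\setminus K$. We may therefore define a smooth function $R>1$ on $\Rn\setminus K$ by
\[
v(R)=u .
\]

\subsection*{Step 1. $k(R)$ is subharmonic off $K$}
Let $H=k\circ v^{-1}$ on $(0,1)$. Then $H'>0$ and $k(R)=H(u)$, and
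\begin{equation}\label{eq:chain}
\Delta H(u)=H'(u)\,\Delta u+H''(u)\,|\nabla u|^2 .
\end{equation}
Fix $x\notin K$. If $\nabla u(x)=0$, then the right side is positive at $x$.

Otherwise $\nabla R(x)\neq0$. Let $B$ be the closed ball with radius and center
\[
r=\frac{1}{|\nabla R(x)|},\qquad b=x-r^2R(x)\nabla R(x).
\]
The function $y\mapsto|y-b|/r$ has the same value and gradient at $x$ as $R$. Hence $x\notin B$, and by \eqref{eq:ball} the potential $U^{\beta_B}$ has the same value and gradient at $x$ as $u$. The chain rule \eqref{eq:chain} holds for $U^{\beta_B}$ too, so Proposition~\ref{pr:osculating} yields
\[
\Delta H(u)(x)\ge\Delta H\big(U^{\beta_B}\big)(x)=0 .
\]
The last equality holds because $H(U^{\beta_B}(y))=k(|y-b|/r)$ is harmonic outside $B$.

\subsection*{Step 2. Comparison at infinity}
Define $a>0$ by $\mu(K)=\kappa a^{n-1}$. As $|x|\to\infty$ we have $u(x)\sim\kappa(|x|/a)^{1-n}$, and so $R(x)\sim|x|/a$ by \eqref{eq:kappa}.

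Let $c>\Capa_{n-2}(K)$, take $P$ from Lemma~\ref{le:charges}, and put $f=k(R)-P$ on $\Rn\setminus K$. This function is subharmonic by Step 1, since $P$ is harmonic off $K$. As $|x|\to\infty$,
\begin{equation}\label{eq:infinity}
|x|^{n-2}f(x)\to
\begin{cases}
a^{n-2}-c^{n-2}, & n\ge3,\\
\log(a/c), & n=2.
\end{cases}
\end{equation}

The set $\{P>k(1)\}$ is an open neighborhood of $K$, and $k(R)<k(1)$. Thus $f<0$ near $K$. It follows that $f_+=\max(f,0)$, extended by zero to $K$, is continuous and subharmonic on all of $\Rn$. If $n\ge3$ then $f_+$ tends to zero at infinity, so it vanishes identically by the maximum principle. If $n=2$ then $f_+$ is bounded, so it is constant by Liouville's theorem for subharmonic functions \cite[Section 2.3]{R95}, and again it vanishes.

Hence $f\le0$, and \eqref{eq:infinity} forces $a\le c$. Letting $c$ decrease to $\Capa_{n-2}(K)$, we conclude from \eqref{eq:frostman} and \eqref{eq:kappa} that
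\[
\Capa_{n-1}(K)=\kappa^{1/(n-1)}a\le\Capa_{n-1}(\Bn)\,\Capa_{n-2}(K). \qed
\]

\subsubsection*{Remark}
When $n=2$ one has $v(s)=(2/\pi)\arcsin(1/s)$ for $s>1$, and so $\kappa=2/\pi$. Step 1 then says that $\log\sin(\pi u/2)$ is subharmonic off $K$, and Step 2 gives \eqref{eq:PS}.

\end{document}
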